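\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\un}{\underline{n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\leaf}{\,\vert\,}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Eulerian idempotent, integer powers and order polynomials of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give short proofs of the results of Bandiera and Sch\"atz on the expansion of the Eulerian idempotent in the PBW basis and in Dynkin's basis. Everything is read off from the integer powers of $(1+x_1)\cdots(1+x_n)$. The coefficient of a PBW bracket turns out to be the linear coefficient of the order polynomial of a tree, which makes its independence of the labeling, the planar structure and the root evident. The recursion for these coefficients, their description as a pre-Lie logarithm and the generalized Worpitzky identity each follow in a few lines.
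\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{{\bf Introduction}}

\subsection{The question...}

Let $L_n\subset A_n$ be the free Lie algebra and the free associative algebra on $x_1,\dots,x_n$, over a field $\K$ of characteristic zero. By the Poincar\'e-Birkhoff-Witt Theorem, symmetrization is a linear isomorphism $\sym\colon S(L_n)\to A_n$. The \emph{Eulerian idempotent} is the map
\[ E\colon A_n\xrightarrow{\ \sym^{-1}\ }S(L_n)\longrightarrow L_n\subset A_n, \]
where the second arrow projects onto the first symmetric power. The element $E(x_1\cdots x_n)$ governs the Baker-Campbell-Hausdorff series and the Magnus expansion. It lies in the space $\Lie_n$ spanned by the Lie words containing each generator exactly once, and Solomon \cite{Solomon} expanded it in associative words. Bandiera and Sch\"atz \cite{BS} solved the following problem.

\begin{center}
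\begin{framed}
{\em \underline{Problem}: compute the coordinates of $E(x_1\cdots x_n)$ in the two bases below.}
\end{framed}
\end{center}

\begin{definition}
\emph{Dynkin's basis} $\D_n$ of $\Lie_n$ consists of the brackets
\[ \delta_\sigma:=[x_{\sigma(1)},\cdots[x_{\sigma(n-1)},x_n]\cdots],\qquad \sigma\in S_{n-1}. \]
For a Lie word $u$, let $\min u$ and $\max u$ be the least and the greatest index in $u$. The \emph{PBW words} are the generators, and the brackets $[u,v]$ of PBW words with no common letter such that $\min u<\min v$ and $\max u<\max v$. Those containing all $n$ letters form the \emph{PBW basis} $\B_n$ of $\Lie_n$.
\end{definition}

Forgetting the letters of a Lie word leaves its \emph{shape}, a planar binary rooted tree. We write $\leaf$ for the shape with one leaf, $T'\vee T''$ for the shape with left subtree $T'$ and right subtree $T''$, and $\Sigma T$ for the mirror image of $T$. The root edge counts as right pointing, and $r_T$ is the number of right pointing leaves.

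\subsection{...and a short answer}

Write $\underline m:=\{1,\dots,m\}$. Our answer is phrased in terms of the following graph.

\begin{definition}
Given a shape $T$, the directed graph $G_T$ has the leaves of $T$ as vertices. For each inner vertex $v$ of $T$ it has one arrow, going from the leftmost to the rightmost leaf descending from $v$. Its \emph{root} is the rightmost leaf of $T$.

For a directed graph $G$, a map $f$ from its vertices to $\underline m$ is \emph{monotone} if $f(i)\le f(j)$ for every arrow $i\to j$. We denote by $\Omega_G(m)$ the number of such maps.
\end{definition}

The graph $G_{T'\vee T''}$ is obtained by joining $G_{T'}$ to $G_{T''}$ with one arrow, so $G_T$ is a tree. It is \emph{alternating}: every arrow goes from a left pointing leaf to a right pointing one. As an undirected rooted tree, it is the image of $T$ under the twisted rotation correspondence of \cite[\S3.5]{BS}, as one sees from the decomposition in Subsection \ref{sub:recursion}. The function $\Omega_{G_T}$ is a polynomial, the \emph{order polynomial} \cite{Stanley}.

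We recall three notations from \cite{BS}.
\begin{itemize}
\item The functional $\beta\colon\K[t]\to\K$ sends $t^j$ to $(-1)^jB_j$, where $\sum_j(-1)^jB_jz^j/j!=z/(1-e^{-z})$. It is written $\langle\frac{D}{1-e^{-D}}|\#\rangle$ in \cite{BS}.
\item The polynomials $P(T)\in\K[t]$ are given by $P(\leaf)=1$ and
\begin{equation}\label{eq:rec}
P(T)(t)=\prod_{i=1}^s\ \sum_{\tau=0}^{t-1}P(\Sigma T_i)(-\tau)\qquad\text{for }T=T_1\vee(\cdots(T_s\vee\leaf)\cdots),
\end{equation}
where $\sum_{\tau=0}^{t-1}$ is the indefinite sum of polynomials.
\item The pre-Lie product $T'\rhd T''$ is the signed sum of the graftings of $T'$ onto the edges of $T''$. On a right pointing edge, $T'$ becomes the left subtree of the new vertex and the sign is $+$. On a left pointing edge, it becomes the right subtree and the sign is $-$.
\end{itemize}

\begin{theorem}[PBW basis]\label{th:pbw}
For every shape $T$, set $E_T:=\Omega_{G_T}'(0)$.
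\begin{itemize}
\item[(I)] The coefficient of $b\in\B_n$ in $E(x_1\cdots x_n)$ is $E_T$, where $T$ is the shape of $b$. It depends only on the undirected, unrooted tree underlying $G_T$.
\item[(II)] We have $E_T=\beta(P(T))$.
\item[(III)] The formal sums $X=\sum_TE_T\,T$ and $P=\sum_TP(T)\,T$ satisfy $P'=X\rhd P$ and $P(0)=\leaf$. Moreover $X$ is the pre-Lie logarithm $-\log_\rhd(1-\leaf)$, that is,
\[ X-\tfrac1{2!}\,X\rhd X+\tfrac1{3!}\,X\rhd(X\rhd X)-\cdots=\leaf. \]
\end{itemize}
\end{theorem}

\begin{theorem}[Dynkin's basis]\label{th:dynkin}
Let $d_\sigma$ be the number of indices $i$ with $\sigma(i)>\sigma(i+1)$. Then
\[ E(x_1\cdots x_n)=\frac1n\sum_{\sigma\in S_{n-1}}\frac{(-1)^{d_\sigma}}{\binom{n-1}{d_\sigma}}\,\delta_\sigma. \]
\end{theorem}

Theorem \ref{th:dynkin} is \cite[Theorem 1.8]{BS}. Apart from the formula $E_T=\Omega'_{G_T}(0)$, Theorem \ref{th:pbw} collects the main results of \cite[\S3]{BS}. We also recover the generalized Worpitzky identity and the resulting formula for $E_T$ from \cite[\S4]{BS}, see Corollary \ref{cor:worp}. The umbral calculus of \cite[\S2]{BS} and the appendices of that paper are neither used nor reproved. Our proofs start from the definition of $E$ and take three steps.

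\medskip
\begin{center}{\em Step 1) From the idempotent to integer powers.}\end{center}

We declare words with a repeated letter to be zero, and put $g=(1+x_1)\cdots(1+x_n)$. A one-line expansion of $g^m$ shows that $\log g$ is a Lie element, and so $E(x_1\cdots x_n)$ is the top degree part of the derivative of $g^m$ at $m=0$.

Differentiating powers is a classical way to treat $E$, cf.~\cite[Chapter 3]{Reutenauer}. The resulting identity \eqref{eq:log} is the well-known formula for the part of the Baker-Campbell-Hausdorff series which is linear in one variable.

\medskip
\begin{center}{\em Step 2) From PBW words to monotone maps.}\end{center}

A directed graph defines a linear functional on words, and the graphs $G_T$, suitably labeled, give the basis dual to $\B_n$. On $g^m$ these functionals count monotone maps. This proves (I). Fixing the value at the root gives (II), and cutting an arrow gives (III). These arguments replace the coderivations, the pre-Lie algebra of labeled trees and the umbral inductions of \cite{BS}.

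The pairing of graphs with brackets, and its use to produce dual bases, go back to Melan\c con and Reutenauer \cite{MR} and to Sinha \cite{Sinha}; for its relation with associative words see Walter \cite{Walter}. Subsection \ref{sub:dual} belongs to this circle of ideas, and we claim no novelty for it. The number $\Omega_G'(0)$ is also familiar. For rooted trees it appears, up to sign and conventions, in \cite{WZ,Murua}. For general directed trees it is the \emph{Murua coefficient}, recently expressed as a sum over linear extensions in \cite{Brandhuber} and as a convolution logarithm in \cite{Guo}. Our contribution is to recognize it as the PBW coordinate, and to derive the results of \cite{BS} from this.

The closest other treatment of PBW coordinates that we know is by Foissy, Menous, Novelli and Thibon \cite{FMNT}. They reinterpret the Lie algebra of binary trees of \cite{BS}, and obtain symmetries of the kind in (I) for all Lie elements of the descent algebra, working with quadri-algebras and noncommutative symmetric functions. No such structure is needed below.

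\medskip
\begin{center}{\em Step 3) From conjugation to Dynkin's basis.}\end{center}

The expansion in Step 1) is a sum of conjugates of $x_n$, and multiplying these out produces the brackets $\delta_\sigma$ directly. Thus Theorem \ref{th:dynkin} needs only Section \ref{sec:powers} and Subsection \ref{sub:dynkin}, whereas in \cite{BS} it rests on the whole PBW computation, Stanley's shuffling theorem and a bijection.

A short proof of this theorem is already known: Arnal, Casas and Chiralt \cite{ACC} obtain the formula, for the Magnus expansion, from three earlier results. These are the expansion in associative words, the fact that it is a Lie element, and a rule for reading off coordinates in $\D_n$. We use the count of descents that is customary in proving the first of them, but apply it to brackets from the start, so that none of the three has to be established or quoted.

\section{{\bf Computing logarithms via integer powers}}\label{sec:powers}

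Let $A$ be the quotient of $A_n$ by the span of the words with a repeated letter, and let $L\subset A$ be the image of $L_n$. Both are graded by the set $S\subseteq\un$ of letters which occur. We denote the components by $A_S$ and $L_S$, so that $L_{\un}=\Lie_n$. Since $E$ preserves the degree in each letter, it descends to $A$. For $z\in L$ we have $z^j=\sym(z\odot\cdots\odot z)$, hence
\begin{equation}\label{eq:exp} E(e^z)=z. \end{equation}

Elements of $A$ without constant term are nilpotent. So if $a$ has constant term $1$, then $a^t:=\exp(t\log a)$ is a polynomial in $t$, with derivative $\log a$ at $t=0$. We put
\[ h:=(1+x_1)\cdots(1+x_{n-1}),\qquad g:=h(1+x_n),\qquad H(t):=h^tx_nh^{-t}. \]
Since $x_iax_i=0$ for all $a\in A$, conjugation by $1+x_i$ is the operator $1+\ad x_i$. Therefore
\begin{equation}\label{eq:H}
H(k)=\big((1+\ad x_1)\cdots(1+\ad x_{n-1})\big)^k\,x_n\qquad(k=0,1,2,\dots).
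\end{equation}
In particular, the polynomial $H(t)$ has its coefficients in $L$.

Finally, for any polynomial $p$,
\begin{equation}\label{eq:beta}
\beta(p)\ \text{ is the derivative at $m=0$ of the polynomial }\ \sum_{k=1}^mp(k).
\end{equation}
Indeed, $\sum_{k=1}^me^{kz}=(e^{mz}-1)/(1-e^{-z})$ has derivative $z/(1-e^{-z})$ at $m=0$. We apply $\beta$ coefficientwise to polynomials with vector coefficients.

\begin{proposition}\label{prop:log}
The element $\log g$ lies in $L$. Its component in $A_{\un}$ is $E(x_1\cdots x_n)$, and so is that of $\beta(H)$.
\end{proposition}

\begin{proof}
As $x_n$ cannot occur twice, $g^m=(h+hx_n)^m=h^m+\sum_{k=1}^mh^kx_nh^{m-k}$. In other words, $g^mh^{-m}=1+\sum_{k=1}^mH(k)$. Both sides are polynomials in $m$, and differentiating at $m=0$ gives
\begin{equation}\label{eq:log} \log g-\log h=\beta(H)\in L. \end{equation}
By induction on $n$, we get $\log g\in L$. Hence $E(g)=\log g$ by \eqref{eq:exp}. Now take components in $A_{\un}$: that of $g$ is $x_1\cdots x_n$, and that of $\log h$ is zero.
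\end{proof}

\section{{\bf Coordinates in the PBW basis}}

\subsection{The dual basis}\label{sub:dual}

\begin{definition}
Let $G$ be a directed graph without loops on a nonempty set $S\subseteq\un$. The linear functional $\pair G-\colon A\to\K$ sends a word to $1$ if the word lies in $A_S$ and has $x_i$ to the left of $x_j$ for every arrow $i\to j$. It sends all other words to $0$.
\end{definition}

If $e$ is an arrow of a directed tree $G$, we denote by $G_e^-$ and $G_e^+$ the components of $G\setminus e$ containing the tail and the head of $e$, respectively.

\begin{lemma}\label{lem:cut}
If $G$ is disconnected, then $\pair G-$ vanishes on $L$. If $G$ is a tree, then for all $y,z\in L$
\begin{equation}\label{eq:cut}
\pair G{[y,z]}=\sum_e\Big(\pair{G_e^-}y\pair{G_e^+}z-\pair{G_e^+}y\pair{G_e^-}z\Big).
\end{equation}
\end{lemma}

\begin{proof}
For both claims it suffices to consider brackets $[y,z]$ with $y\in L_I$, $z\in L_J$ and $S=I\sqcup J$. Let $G_I,G_J$ be the induced subgraphs. Put $\epsilon_{IJ}=1$ if no arrow goes from $J$ to $I$, and $\epsilon_{IJ}=0$ otherwise. By definition $\pair G{yz}=\epsilon_{IJ}\pair{G_I}y\pair{G_J}z$, so
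\[ \pair G{[y,z]}=(\epsilon_{IJ}-\epsilon_{JI})\pair{G_I}y\pair{G_J}z. \]
Suppose that $G$ is disconnected. Either no arrow joins $I$ and $J$, and the first factor is zero, or one of $G_I,G_J$ is disconnected, and we conclude by induction on $|S|$.

Suppose that $G$ is a tree. By the first claim, both sides of \eqref{eq:cut} vanish unless $G_I$ and $G_J$ are connected. In that case exactly one arrow $e$ joins them, and the first factor is $1$ or $-1$ according as $e$ leaves or enters $I$.
\end{proof}

For a PBW word $b$ of shape $T$, let $G_b$ be $G_T$ with each vertex named by the index of its letter. In a PBW word the leftmost index is the least and the rightmost is the greatest. Hence $G_{[u,v]}$ consists of $G_u$, $G_v$ and the arrow $\min u\to\max v$, and every arrow $i\to j$ of $G_b$ has $i<j$.

\begin{proposition}\label{prop:dual}
For PBW words $b$ and $c$, the number $\pair{G_b}c$ is $1$ if $b=c$, and $0$ otherwise.
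\end{proposition}

\begin{proof}
We may assume that $b=[u,v]$ and $c=[u',v']$ have the same set of indices $S$. An arrow contributes to \eqref{eq:cut} only if its removal separates the letters of $u'$ from those of $v'$. It must then separate $\min S$ from $\max S$, so it is the arrow $\min S\to\max S$ itself. Thus $\pair{G_b}c=\pair{G_u}{u'}\pair{G_v}{v'}$, and induction finishes the proof.
\end{proof}

\begin{remark}
This also reproves the standard fact that $\B_n$ and $\D_n$ are bases. The $(n-1)!$ brackets $\delta_\sigma$ span $\Lie_n$, by antisymmetry and $\ad[u,v]=[\ad u,\ad v]$. The set $\B_n$ is independent by the proposition. By induction it has $\sum_{j=1}^{n-1}\binom{n-2}{j-1}(j-1)!\,(n-j-1)!=(n-1)!$ elements.
\end{remark}

\subsection{The coefficients via order polynomials}

\begin{lemma}\label{lem:count}
Let $b$ be a PBW word. Then $\pair{G_b}{g^m}=\Omega_{G_b}(m)$. If $b$ does not contain $x_n$, the same holds with $h$ in place of $g$. If $b$ contains $x_n$ and $1\le k\le m$, then $\pair{G_b}{h^kx_nh^{m-k}}$ counts the monotone maps to $\underline m$ with $f(n)=k$.
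\end{lemma}

\begin{proof}
Let $S$ be the set of indices of $b$, and multiply out $g^m$. A term in $A_S$ is specified by a map $f\colon S\to\underline m$, where $f(i)$ says which copy of $g$ supplies $x_i$. For $i<j$, the letter $x_i$ lands to the left of $x_j$ exactly when $f(i)\le f(j)$. So the term pairs to $1$ with $G_b$ if $f$ is monotone, and to $0$ otherwise. The terms without $x_n$ add up to $h^m$, and those with $f(n)=k$ add up to $h^kx_nh^{m-k}$.
\end{proof}

Every shape is the shape of a PBW word: number its leaves increasingly from left to right. So the lemma shows in particular that $\Omega_{G_T}$ is a polynomial.

\begin{proof}[Proof of Theorem \ref{th:pbw} (I)]
By Propositions \ref{prop:dual} and \ref{prop:log} and Lemma \ref{lem:count}, the coefficient of $b$ is
\[ \pair{G_b}{\log g}=\frac{d}{dm}\Big|_{m=0}\pair{G_b}{g^m}=\Omega'_{G_T}(0). \]
An alternating orientation of a tree is unique up to reversing all arrows. This reversal does not change the order polynomial, as the substitution $f\mapsto m+1-f$ shows.
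\end{proof}

\begin{example}
For the star with $s$ arrows, $\Omega(m)=\sum_{k=1}^mk^s$, so $E_T=(-1)^sB_s$. For the path $1\to3\leftarrow2\to4$ one has $\Omega(m)=m(m+1)(5m^2+5m+2)/24$, so $E_T=\frac1{12}$. Two words of $\B_4$ give stars and four give paths. Since $B_3=0$,
\begin{multline*}
E(x_1x_2x_3x_4)=\tfrac1{12}\big([x_1,[[x_2,x_3],x_4]]+[[x_1,x_2],[x_3,x_4]]\\
+[[x_1,x_3],[x_2,x_4]]+[[x_1,[x_2,x_3]],x_4]\big).
\end{multline*}
\end{example}

\subsection{The recursion: fixing the root}\label{sub:recursion}

\begin{proposition}\label{prop:P}
If $b$ is a PBW word of shape $T$ containing $x_n$, then $\pair{G_b}{H(t)}=P(T)(t)$.
\end{proposition}

\begin{proof}
For $1\le k\le m$, let $Q_T(k,m)$ count the monotone maps $G_T\to\underline m$ with value $k$ at the root. By Lemma \ref{lem:count} this equals $\pair{G_b}{h^kx_nh^{m-k}}$. So it extends uniquely to a polynomial in two variables, and $Q_T(t,0)=\pair{G_b}{H(t)}$.

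Let $T=T_1\vee(\cdots(T_s\vee\leaf)\cdots)$. Then $G_T$ consists of the root, the graphs $G_{T_i}$, and an arrow from the leftmost leaf of each $T_i$ to the root. If the root has value $k$, that leaf has a value $\tau+1$ with $0\le\tau\le k-1$. Reversing the arrows of $G_{T_i}$ gives $G_{\Sigma T_i}$, rooted at that leaf, and $m+1-f$ is a monotone map on it with root value $m-\tau$. Hence
\[ Q_T(k,m)=\prod_{i=1}^s\ \sum_{\tau=0}^{k-1}Q_{\Sigma T_i}(m-\tau,m). \]
This holds for all $1\le k\le m$, so it is an identity of polynomials. At $m=0$ it is the recursion \eqref{eq:rec}, and $Q_{\leaf}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pbw} (II)]
For $b\in\B_n$ of shape $T$, Proposition \ref{prop:log} gives $E_T=\pair{G_b}{\beta(H)}=\beta(P(T))$.
\end{proof}

\subsection{The pre-Lie logarithm: cutting an arrow}

Let $v$ be an inner vertex of $T$. If the edge from $v$ towards the root is right pointing, put $\varepsilon(v)=1$ and let $T_v$ be the left subtree at $v$. Otherwise put $\varepsilon(v)=-1$ and let $T_v$ be the right subtree. Let $\widehat T_v$ be the shape left after deleting $T_v$ and smoothing $v$. This operation undoes a grafting, so the coefficient of $T$ in $X\rhd P$ is $\sum_v\varepsilon(v)E_{T_v}P(\widehat T_v)$.

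\begin{proof}[Proof of Theorem \ref{th:pbw} (III)]
A path from an ancestor of $v$ into $T_v$ makes one left and one right step, on entering and on leaving $v$, in some order. So no leaf of $T_v$ is the leftmost or the rightmost leaf of a proper ancestor of $v$. Removing the arrow of $v$ therefore cuts $G_T$ into $G_{T_v}$ and $G_{\widehat T_v}$. The root lies in the latter, and the arrow points towards it exactly when $\varepsilon(v)=1$.

Number the leaves of $T$ by $1,\dots,n$ from left to right. This makes $T$, $T_v$ and $\widehat T_v$ into PBW words. Now pair $G_T$ with the identity
\[ H'(t)=[\log h,H(t)] \]
and apply \eqref{eq:cut}. As $\log h$ does not involve $x_n$, it can only be paired with the component not containing the root. Lemma \ref{lem:count} and Proposition \ref{prop:P} give
\[ P(T)'=\sum_v\varepsilon(v)\pair{G_{T_v}}{\log h}\pair{G_{\widehat T_v}}{H}=\sum_v\varepsilon(v)\,E_{T_v}\,P(\widehat T_v). \]
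Thus $P'=X\rhd P$, while $P(0)=\leaf$ is clear from \eqref{eq:rec}.

Let $\lambda$ be the operator $X\rhd-$, which raises the number of leaves. We have shown that $P=e^{t\lambda}(\leaf)$. Applying $\beta$ and using (II), we get $X=\frac{\lambda}{1-e^{-\lambda}}(\leaf)$. Hence $\frac{1-e^{-\lambda}}{\lambda}(X)=\leaf$, which is the required equation. It determines $X$ by induction on the number of leaves.
\end{proof}

\section{{\bf Coordinates in Dynkin's basis}}

\subsection{Multiplying out}\label{sub:dynkin}

\begin{proof}[Proof of Theorem \ref{th:dynkin}]
Multiply out \eqref{eq:H} for $k\ge1$. The bracket $\delta_\sigma$ arises once for each sequence $1\le k_1\le\cdots\le k_{n-1}\le k$ which increases strictly at the descents of $\sigma$; here $k_i$ says which of the $k$ factors supplies $\ad x_{\sigma(i)}$. There are $\binom{k+n-2-d_\sigma}{n-1}$ such sequences. So the component of $H(t)$ in $A_{\un}$ is
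\begin{equation}\label{eq:Htop}
\sum_{\sigma\in S_{n-1}}\binom{t+n-2-d_\sigma}{n-1}\,\delta_\sigma.
\end{equation}
By Proposition \ref{prop:log} it remains to apply $\beta$, which we do using \eqref{eq:beta}. For $d=d_\sigma$,
\[ \sum_{k=1}^m\binom{k+n-2-d}{n-1}=\binom{m+n-1-d}{n}=\frac1{n!}\prod_{j=-d}^{n-1-d}(m+j). \]
The derivative at $m=0$ is $(-1)^d\,d!\,(n-1-d)!/n!=(-1)^d\big/\big(n\binom{n-1}d\big)$.
\end{proof}

\subsection{Worpitzky's identity for trees}

Let $n\ge2$, and let $b\in\B_n$ have shape $T$. We say that $\sigma\in S_{n-1}$ \emph{prunes} $G_b$ if, when the vertices $\sigma(1),\dots,\sigma(n-1)$ are deleted in this order, each has exactly one neighbor at the time of its deletion. Let $E(b,d)$ be the number of such $\sigma$ with $d$ descents. These are the generalized Eulerian numbers of \cite[\S4.2]{BS}.

\begin{corollary}\label{cor:worp}
The coefficient of $b$ in $\delta_\sigma$ is $(-1)^{r_T-1}$ if $\sigma$ prunes $G_b$, and $0$ otherwise. Moreover,
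\begin{align*}
P(T)(t)&=(-1)^{r_T-1}\sum_{d=0}^{n-2}\binom{t+n-2-d}{n-1}E(b,d),\\
E_T&=\frac{(-1)^{r_T-1}}{n}\sum_{d=0}^{n-2}\frac{(-1)^d}{\binom{n-1}d}\,E(b,d),
\end{align*}
and the numbers $E(b,d)$ depend only on $G_T$ as an unlabeled, non-planar rooted tree.
\end{corollary}

\begin{proof}
Let $G$ be a directed tree and $z\in L$. By \eqref{eq:cut}, $\pair G{[x_i,z]}$ vanishes unless $i$ is a vertex with exactly one neighbor. In that case it equals $\pair{G\setminus i}z$ if $i$ is the tail of its arrow, and $-\pair{G\setminus i}z$ if $i$ is the head. The heads in $G_b$ are the $r_T$ right pointing leaves, and the root is the only one never deleted. Iterating, and using Proposition \ref{prop:dual}, we obtain the first claim.

The two formulas follow by pairing $G_b$ with \eqref{eq:Htop} and with Theorem \ref{th:dynkin}. The binomials in the first formula are linearly independent, since the $d$-th one vanishes at $t=1,\dots,d$ but not at $t=d+1$. So the numbers $E(b,d)$ are determined by $r_T$ and $P(T)=Q_T(t,0)$. Both depend only on the rooted tree, whose arrows all point towards the vertices at even distance from the root.
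\end{proof}

\end{document}
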